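\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathcal S}
\newcommand{\one}{\mathbf 1}

\title{Ends of the wired spanning forest\\ for the non-reversible random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wilson's algorithm turns a Markov chain on a countable set into a random oriented spanning forest. For the simple random walk on a Cayley graph, this is the wired uniform spanning forest, whose trees are known to be one-ended unless the group is virtually cyclic. This paper determines the number of ends for an arbitrary random walk on an arbitrary countably infinite group, with no assumption of symmetry, moments or transience. The forest is a single two-ended tree if the group is virtually cyclic and the walk has a proper ladder height with finite mean. In all other cases, every tree is one-ended. In particular, the long-range uniform spanning tree of $\Z$ is two-ended exactly when the variance is finite, whereas a centered non-symmetric walk can give two ends with infinite variance. One-endedness is also proved for stationary Eulerian environments with integrable resistances on finitely generated groups that are not virtually cyclic. This covers all stationary Eulerian orientations of $\Z^d$, $d\ge2$.
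\end{abstract}

\section{Introduction}

Let $\{X_n\}_{n\ge0}$ be a Markov chain on a countable set. Wilson's algorithm \cite{Wilson,BLPS} builds a spanning forest from this chain: one runs it from each state in turn, stops it on the part of the forest already built, and erases its loops. Every state receives one outgoing edge, and paths coalesce when they meet. A basic question is whether all states have finitely many descendants, in which case the trees are one-ended, or whether there is a bi-infinite path.

When the chain is reversible, this forest is the wired uniform spanning forest. Its ends were first studied on $\Z^d$ in \cite{Pemantle}. It is proved in \cite{BLPS} that, on a Cayley graph, all trees are one-ended unless the group is virtually cyclic. This was extended to transient transitive graphs in \cite{LMS}, to transient unimodular graphs in \cite{AL,H16,H18}, and to recurrent unimodular graphs in \cite{EH}. These results concern locally finite undirected graphs, and their proofs use reversibility.

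For non-reversible chains, answers are known when the chain never visits a state twice, so that there is no loop to erase. The forest of a renewal process on $\Z$ is two-ended when the jumps have finite mean \cite{BS}, and its trees are one-ended when the mean is infinite \cite{BHK}. The closest earlier work is \cite{BK}. For cycle-free chains on unimodular graphs, under a balance and a connectivity condition, it shows that a disconnected forest has one-ended trees, and that one-endedness is equivalent to the decay of the Green function along the chain. No answer appears to be known for general non-reversible walks. The Green function criterion does not extend to them, since both behaviors occur among recurrent walks.

The first aim of this work is to solve the problem for all random walks on countable groups (Theorem \ref{T:walk}). The second is to treat random Eulerian environments (Theorem \ref{T:env}). In the recurrent case, both theorems apply to every stationary version of the forest.

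The two proofs rest on the same observation. By stationarity, a bi-infinite path has positive density. On the other hand, once the path from one state to infinity is known, the path from any other state is generated by a fresh copy of the chain. In a random environment, the hitting probabilities of this copy have bounded energy, and this forces subquadratic volume growth. For a random walk, they force the order of distant points along the bi-infinite path to be nearly deterministic. This produces a cyclic subgroup of finite index and then a ladder height with finite mean.

The definitions and statements are collected in Section \ref{S:main}. Section \ref{S:ex} discusses two simple examples. Section \ref{S:spine} shows that a forest with a bi-infinite path is connected. Sections \ref{S:env} and \ref{S:walk} prove the two theorems. The construction of the forest and a lemma on overshoots are given in the appendix.

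\section{Main Definitions and Results}\label{S:main}

Let $\Gamma$ be a countably infinite group with identity $e$. The notation $x\to\infty$ means that $x$ leaves every finite set. A random object on $\Gamma$ is \emph{stationary} if its law is invariant under left translations. For a stationary array $f\ge0$, the \emph{mass transport principle} is the identity $\EE\sum_x f(e,x)=\EE\sum_x f(x,e)$.

\begin{definition}
An \textbf{Eulerian environment} is a stationary ergodic array $c(x,y)\ge0$, $x,y\in\Gamma$, such that a.s.
\[
\pi(x):=\sum_y c(x,y)=\sum_y c(y,x)\quad\text{for all }x,
\]
the undirected graph of pairs with $\bar c(x,y):=c(x,y)+c(y,x)>0$ is connected, and $\EE[\pi(e)]<\infty$.
\end{definition}

Given $c$, let $P_x$ be the law of the chain $X$ started at $x$ with transition probabilities $p(x,y)=c(x,y)/\pi(x)$. Let $T_U\in\{0,1,\dots,\infty\}$ be its hitting time of a set $U$.

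\begin{example}
Let $\mu$ be a probability measure whose support generates $\Gamma$ as a group. Then $c(x,y)=\mu(x^{-1}y)$ is an Eulerian environment with $\pi\equiv1$. Its chain is the \textbf{$\mu$-random walk}.
\end{example}

\begin{remark}
Either all states are transient, or the chain is irreducible and recurrent. Indeed, the restriction of $\pi$ to a recurrent class is subinvariant, hence invariant. So no weight enters or leaves the class, which is therefore the whole of $\Gamma$. By ergodicity, the same alternative holds for almost every $c$.
\end{remark}

An \emph{oriented spanning forest} is a map $F:\Gamma\to\Gamma$ with no periodic point. The \textbf{ray} of $x$ is the path $R_x=(x,F(x),F^2(x),\dots)$, also regarded as a set. Two states are in the same tree, written $x\sim y$, if their rays meet. The \emph{children} of $y$ are the points of $F^{-1}(y)$, and its set of \emph{descendants} is $D_y=\{x:y\in R_x\}$.

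\begin{definition}
A random oriented spanning forest $F$ is a \textbf{Wilson forest} if the following holds for every $x\in\Gamma$ and every finite $A\subset\Gamma$, where $A$ is required to be nonempty in the recurrent case.
\begin{quote}
(W) Given $c$ and $(R_a)_{a\in A}$, with $U=\bigcup_{a\in A}R_a$, the part of $R_x$ up to its first point in $U$ has the law of the chronological loop erasure of $(X_n)_{n\le T_U}$ under $P_x$.
\end{quote}
If $U$ is not reached, the whole path is meant. The forest is \emph{stationary} if the pair $(c,F)$ is.
\end{definition}

\begin{proposition}\label{P:exist}
Every Eulerian environment has a stationary Wilson forest. In the transient case its law is unique. In the recurrent case, one is obtained as a limit point of the forests of the chain killed with probability $\varepsilon\to0$ at each step. If $c$ is symmetric, the forest so constructed is an orientation of the wired uniform spanning forest with conductances $c$.
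\end{proposition}

Uniqueness may fail in the recurrent case: for the simple random walk on $\Z$, both orientations of the line are Wilson forests.

The \textbf{spine} of $F$ is the set $\Sp=\{y:|D_y|=\infty\}$.

\begin{proposition}\label{P:spine}
For a stationary Wilson forest, a.s.\ one of the following holds:
\begin{enumerate}
\item[(i)] $\Sp$ is empty and every tree is one-ended;
\item[(ii)] $\Sp$ is a single bi-infinite path and $F$ is a single two-ended tree.
\end{enumerate}
\end{proposition}

Suppose that $g\in\Gamma$ generates a subgroup $H\cong\Z$ of finite index. For the $\mu$-random walk, the coset process $HX_n$ is a finite doubly stochastic chain with a connected graph, so it is irreducible. Hence $X$ visits $H$ infinitely often. The exponents of $g$ at these visits form a random walk on $\Z$, called the \emph{induced walk}.

\begin{definition}
Such an element $g$ is a \textbf{ladder direction} for $\mu$ if the induced walk started at $0$ a.s.\ takes a positive value, and its first positive value has finite mean.
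\end{definition}

The main result is the following classification.

\begin{theorem}\label{T:walk}
Let $F$ be a stationary Wilson forest of the $\mu$-random walk on $\Gamma$. If $\mu$ has a ladder direction, then $F$ is a.s.\ a single two-ended tree. Otherwise, a.s.\ every tree of $F$ is one-ended. In particular, the second case holds for every $\mu$ if $\Gamma$ is not virtually cyclic.
\end{theorem}

\begin{corollary}\label{C:Z}
On $\Z$, the two-ended case holds if and only if $\sum|x|\mu(x)<\infty$ and either the mean is nonzero, or the mean is zero and, for one choice of sign,
\begin{equation}\label{E:chow}
\sum_{x>0}\frac{x^2\,\mu(\pm x)}{\sum_{y>0}y\min(x,y)\,\mu(\mp y)}<\infty .
\end{equation}
For symmetric $\mu$, it holds if and only if $\sum x^2\mu(x)<\infty$.
\end{corollary}

For instance, the wired uniform spanning forest of $\Z$ with conductances $|x-y|^{-s}$, $s>1$, is two-ended exactly when $s>3$.

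The second theorem concerns random environments.

\begin{theorem}\label{T:env}
Suppose that $\Gamma$ is generated by a finite symmetric set $\Sigma$ and is not virtually cyclic. Let $c$ be an Eulerian environment with $\EE[1/\bar c(e,s)]<\infty$ for all $s\in\Sigma$. Then, in every stationary Wilson forest, a.s.\ every tree is one-ended.
\end{theorem}

\begin{example}
Orient the edges of $\Z^d$, $d\ge2$, in a stationary ergodic way, so that each vertex has $d$ incoming and $d$ outgoing edges. The periodic and the randomly oriented Manhattan lattices are of this kind, the former after a uniform shift. If $c$ is the indicator of the oriented edges, then $\bar c=1$ on neighbors. So Theorem \ref{T:env} applies, whether the walk is recurrent or transient.
\end{example}

\section{Renewal and Skip-Free Forests}\label{S:ex}

Two examples on $\Z$ explain the role of ladder heights.

Suppose first that $\mu$ is supported on the positive integers. No loop is formed, and the jumps $F(x)-x$ are i.i.d.\ with law $\mu$. The ladder height is the jump itself. Theorem \ref{T:walk} then gives the dichotomy of \cite{BS,BHK} between finite and infinite mean.

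Suppose next that $\mu$ is centered and supported on $\{1,0,-1,-2,\dots\}$. The walk is recurrent. For $x<a$, the only self-avoiding path that it can follow from $x$ until it enters $[a,\infty)$ is $(x,x+1,\dots,a)$. Indeed, after a first downward jump, the path could only climb back through a point already visited. So the deterministic map $F(x)=x+1$ satisfies (W). This forest is two-ended however heavy the negative tail is, and the ascending ladder height equals $1$. If the variance is infinite, the symmetrization of $\mu$ has one-ended trees by Corollary \ref{C:Z}. Thus the number of ends is not determined by the underlying undirected network.

\section{Properties of the Spine of a General Wilson Forest}\label{S:spine}

From now on, $F$ is a stationary Wilson forest. The first lemma is a case of the classification theorem of \cite{EFT}. Its short proof is recalled.

\begin{lemma}\label{L:mtp}
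Almost surely, every state has finitely many children, and every point of $\Sp$ has exactly one child in $\Sp$. Hence each tree either misses $\Sp$ and is one-ended, or meets $\Sp$ in one bi-infinite path and is two-ended. In the latter case, only finitely many rays enter $\Sp$ at any given point.
\end{lemma}

\begin{proof}
By mass transport, $e$ has one child on average. So children are finite in number, and every point of $\Sp$ has a child in $\Sp$. Since $F(\Sp)\subset\Sp$, and since by mass transport the mean number of children of $e$ in $\Sp$ is $\PP(e\in\Sp)$, this child is unique. Two distinct bi-infinite paths in one tree would merge at a point with two children in $\Sp$. Finally, the children of a point that are outside $\Sp$ have finitely many descendants in total.
\end{proof}

In the next proof, two bi-infinite paths are merged by a local change, as in \cite{BHK} and in the update argument of \cite{H16}. For cycle-free chains, the proposition is proved in \cite{BK}.

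\begin{proof}[Proof of Proposition \ref{P:spine}]
By Lemma \ref{L:mtp}, it suffices to show that $F$ is a single tree on $\{\Sp\ne\emptyset\}$. In the recurrent case, $F$ is always a single tree by (W). Assume transience.

\emph{Step 1: Redirecting one edge.} Fix $c$, and $v,w$ with $p(v,w)>0$. On the event $w\notin D_v$, let $F'$ be the forest obtained from $F$ by setting $F'(v)=w$. Then, for every event $\mathcal A$,
\begin{equation}\label{E:update}
\PP(w\notin D_v,\ F'\in\mathcal A\mid c)\le \PP(F\in\mathcal A\mid c)/p(v,w).
\end{equation}
For the finite forests $F^V$ of Subsection \ref{SS:exist}, whose weights are $\prod_{x\in V}p(x,F^V(x))$, this follows by summing over the old value at $v$. As $V\uparrow\Gamma$, these forests and the indicators of $\{v\in R_w\}$ converge a.s. This gives \eqref{E:update} for cylinder events, and hence for all events. So almost sure properties of $F$ also hold for $F'$.

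\emph{Step 2: Different spines are mutually inaccessible.} For each $m\ge1$, the following holds a.s.
\begin{quote}
$(C_m)$ There is no path $v_0,\dots,v_m$, with all $c(v_i,v_{i+1})>0$, such that $v_0\in\Sp$, $v_0\not\sim v_m$, and the tree of $v_m$ meets $\Sp$.
\end{quote}
There are countably many paths, so each can be treated separately. For $m=1$, redirecting $v_0$ to $v_1$ creates a point with two children in the spine. This contradicts Step 1 and Lemma \ref{L:mtp}.

Let $m\ge2$, consider a path violating $(C_m)$, and put $v=v_{m-1}$. If $v\in\Sp$, then $(C_{m-1})$ and $(C_1)$ give $v_0\sim v\sim v_m$, a contradiction. So $D_v$ is finite and does not contain $v_0$. By $(C_{m-1})$, one has $v\not\sim v_m$. Redirecting $v$ to $v_m$ moves only the finite set $D_v$, into the tree of $v_m$. In the new forest, $v_0$ is still in the spine and outside that tree. So the new forest violates $(C_{m-1})$, which contradicts Step 1.

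\emph{Step 3: Connectedness.} Let $X$ start at $e$ and be independent of $F$ given $c$. Let $\PP^\pi$ be the law biased by $\pi(e)$, which is equivalent to $\PP$. By mass transport and the Eulerian property, the pair $(c,F)$ seen from $X_n$ is a stationary Markov chain under $\PP^\pi$. Its invariant events are the events of the initial state that are preserved by the transitions. Since the graph of $\bar c$ is connected, they form the $\sigma$-field $\mathcal I$ of translation invariant events.

Let $h(x)=P_x(T_{R_e}<\infty)$, and let $I$ be the event that $X$ visits $R_e$ infinitely often. By (W), $\PP(X_n\sim e\mid c,R_e,X)=h(X_n)$. By L\'evy's zero-one law, $h(X_n)\to\one_I$. Hence
\begin{equation}\label{E:levy}
\one\{X_n\sim e\}\to\one_I\quad\text{in probability.}
\end{equation}
On $\{e\in\Sp\}$, the ergodic theorem shows that $X_n\in\Sp$ with frequency $\PP^\pi(e\in\Sp\mid\mathcal I)>0$. By Step 2, $X_n\sim e$ at all these times. So $I$ holds a.s.\ on $\{e\in\Sp\}$. By \eqref{E:levy}, $\one\{X_n\not\sim X_{n+1}\}\to0$ in probability on this event.

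The ergodic theorem now gives $\PP^\pi(X_0\not\sim X_1\mid\mathcal I)=0$ on $\{e\in\Sp\}$, and by invariance on $\{\Sp\neq\emptyset\}$. On the latter event, $x\sim y$ whenever $c(x,y)>0$. So there is only one tree.
\end{proof}

\section{Wilson Forest of an Eulerian Environment}\label{S:env}

For $x,y\in\Gamma$, define
\[
u_y(x)=\PP(y\in R_x\mid c,R_y)=P_x\big(T_{R_y}<\infty,\ X_{T_{R_y}}=y\big).
\]
The equality is (W). Note that $u_y$ vanishes on $R_y\setminus\{y\}$. These functions replace the voltages that are used in the reversible case in \cite{BLPS,EH}.

\begin{lemma}\label{L:energy}
For every $y$, one has $\sum_{x,z}c(x,z)\,(u_y(x)-u_y(z))^2\le2\pi(y)$.
\end{lemma}

\begin{proof}
For a finitely supported $f$, the Eulerian property gives
\[
\sum_{x,z}c(x,z)(f(x)-f(z))^2=2\sum_x\pi(x)f(x)\Big(f(x)-\sum_zp(x,z)f(z)\Big).
\]
Take a finite $V\ni y$, and let $f(x)$ be the $P_x$-probability of hitting $y$ before $(R_y\setminus\{y\})\cup V^c$. Only $x=y$ contributes to the right-hand side, which is at most $2\pi(y)$. Let $V\uparrow\Gamma$ and apply Fatou's lemma.
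\end{proof}

Assume now the hypotheses of Theorem \ref{T:env}. Let $B_n$ be the ball of radius $n$ around $e$ in the word metric. Consider the vector $\Delta(x,z)=(u_y(x)-u_y(z))_{y\in\Gamma}$, and write $\|\cdot\|$ for the $\ell^2$ norm.

\begin{lemma}\label{L:sublinear}
As $n\to\infty$, $\max_{x,z\in B_n}\EE\|\Delta(x,z)\|=o(n)$.
\end{lemma}

\begin{proof}
For $s\in\Sigma$, mass transport and Lemma \ref{L:energy} give
\[
\EE\big[\bar c(e,s)\|\Delta(e,s)\|^2\big]=\EE\sum_x\bar c(x,xs)(u_e(x)-u_e(xs))^2\le4\,\EE[\pi(e)].
\]
So $\EE\|\Delta(e,s)\|<\infty$ by the Cauchy--Schwarz inequality. Given $\eta>0$, choose $r$ such that, for all $s\in\Sigma$, the restriction of $\Delta(e,s)$ to $B_r^c$ has expected norm at most $\eta$.

Let $x=x_0,\dots,x_k=z$ be a geodesic, with $k\le2n$. Then $\Delta(x,z)=\sum_{i<k}\Delta(x_i,x_{i+1})$. Split the $i$th term into its restrictions to $x_iB_r$ and to the complement. Each $y$ lies in at most $2r+1$ of these balls, and the entries of each term are at most $1$ in absolute value. Therefore
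\[
\EE\|\Delta(x,z)\|\le(2r+1)\sqrt{2n|B_r|}+2n\eta .
\]
Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:env}]
Suppose that $\theta=\PP(e\in\Sp)>0$. Let $N$ be the number of triples $(x,y,z)\in B_n^3$ with $y\in R_x$ and $z\in R_y\setminus\{y\}$. By Proposition \ref{P:spine}, any three points of $\Sp$ lie on one oriented path. So $N\ge\binom{|\Sp\cap B_n|}{3}$, and Jensen's inequality gives
\[
\EE[N]\ge\tfrac16(\theta|B_n|-2)_+^3 .
\]
On the other hand, since $u_y$ vanishes on $R_y\setminus\{y\}$,
\[
\PP(y\in R_x,\ z\in R_y\setminus\{y\})=\EE\big[u_y(x);\ z\in R_y\setminus\{y\}\big]\le\EE|u_y(x)-u_y(z)|.
\]
Sum over $y\in B_n$ using the Cauchy--Schwarz inequality, and then over $x$ and $z$. By Lemma \ref{L:sublinear}, $\EE[N]\le|B_n|^{5/2}\,o(n)$. Hence $|B_n|=o(n^2)$.

But a finitely generated group that is not virtually cyclic satisfies $|B_n|\ge n^2/2$ for all $n$ (see \cite{Justin} and \cite[Chapter 3]{Mann}). So $\theta=0$, and $\Sp$ is a.s.\ empty.
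\end{proof}

\section{Wilson Forest of a Random Walk on a Group}\label{S:walk}

In this section, $c(x,y)=\mu(x^{-1}y)$. Let $\mathcal B=\{\Sp\ne\emptyset\}$. Let $\hat P_x$ be the law of the reversed walk, whose step law is $\hat\mu(x)=\mu(x^{-1})$.

When $g$ generates a subgroup $H$ of finite index, fix a set of representatives $t$ of the cosets $Ht$, containing $e$. Define the \emph{height} by $\ell(g^nt)=n$. Its level sets are finite. Put
\[
q_m(x)=P_x\big(X\text{ reaches }\{\ell\ge0\}\text{ and first does so at height at most }m\big).
\]
The following consequence of the renewal theorem is proved in the appendix.

\begin{lemma}\label{L:ladder}
If $g$ is a ladder direction for $\mu$, then $\inf_{\ell(x)<0}q_m(x)\to1$ as $m\to\infty$. Otherwise, for each $m$, $q_m(x)\to0$ as $\ell(x)\to-\infty$. Moreover, $g$ is a ladder direction for $\mu$ if and only if $g^{-1}$ is one for $\hat\mu$.
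\end{lemma}

Replacing $g$ by $g^{-1}$ changes $\ell$ into $-\ell$, so the lemma also applies to downward crossings.

\subsection{The Order Induced by the Bi-Infinite Path}

On $\mathcal B$, let $\sigma(x)$ be the first point of $R_x$ in $\Sp$. Since $F$ is a bijection of $\Sp$ with one orbit, there is a unique $k(x,y)\in\Z$ with $\sigma(y)=F^{k(x,y)}(\sigma(x))$. Write $x\prec y$ for the event that $\mathcal B$ holds and $k(x,y)>0$.

One has $k(x,z)=k(x,y)+k(y,z)$. By Lemma \ref{L:mtp}, $|k(e,x)|\to\infty$ on $\mathcal B$ as $x\to\infty$. By stationarity, for fixed $a,b\in\Gamma$ and as $x^{-1}y\to\infty$,
\begin{equation}\label{E:stable}
\PP\big(\{x\prec y\}\triangle\{xa\prec yb\}\big)\to0,\qquad \PP(x\prec y)+\PP(y\prec x)\to\PP(\mathcal B).
\end{equation}

Given $\delta>0$, choose a finite $K$ with $\PP(\mathcal B,\ \sigma(e)\notin K)\le\delta$, and define
\[
J(x,y)=\{R_x\text{ meets }R_y\text{, and first does so in }yK\},\qquad M(y,z)=\{R_y\cap zK\neq\emptyset\}.
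\]
If $x\prec y$, then $R_x$ and $R_y$ first meet at $\sigma(y)$. Hence
\begin{equation}\label{E:JM}
\PP(\{x\prec y\}\setminus J(x,y))\le\delta,\qquad \PP(\{y\prec z\}\setminus M(y,z))\le\delta .
\end{equation}
Moreover, for fixed $b$ and as $y^{-1}z\to\infty$,
\begin{equation}\label{E:JM2}
\PP(J(zb,y),\ y\prec z)\to0,\qquad \PP(M(y,z)\setminus\{y\prec z\})\to0 .
\end{equation}
For the first limit, \eqref{E:stable} allows one to assume $y\prec zb$. The first meeting point is then $\sigma(zb)$. If it equals $ya$ with $a\in K$, then $k(ya,zb)=0$, and the probability of this tends to $0$. For the second limit, $M(y,z)$ means that $y\in D_{za}$ for some $a\in K$. The probability that this happens with $D_{za}$ finite tends to $0$. If $za\in\Sp$, then $k(y,za)\ge0$, and \eqref{E:stable} applies.

The next lemma says that, seen from an earlier point, the order of two distant points is nearly deterministic.

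\begin{lemma}\label{L:three}
As $x^{-1}y$, $y^{-1}z$ and $x^{-1}z$ all tend to infinity,
\[
\min\{\PP(x\prec y\prec z),\ \PP(x\prec z\prec y)\}\to0 .
\]
\end{lemma}

\begin{proof}
The event $C=M(y,z)\setminus M(y,x)$ is determined by $R_y$. By \eqref{E:stable}--\eqref{E:JM2},
\begin{equation}\label{E:C}
\PP(C\setminus\{x\prec y\prec z\})\le\delta+o(1),\qquad \PP(\{x\prec y\prec z\}\setminus C)\le\delta+o(1).
\end{equation}
By (W),
\[
v(w):=\PP(J(w,y)\mid R_y)=P_w\big(T_{R_y}<\infty,\ X_{T_{R_y}}\in yK\big).
\]
Equations \eqref{E:JM}--\eqref{E:C} give
\[
\EE[1-v(x);\,C]\le2\delta+o(1),\qquad \EE\big[\max_{b\in K}v(zb);\,C\big]=o(1).
\]
The number $\alpha=P_x(T_{yK}<T_{zK})$ is deterministic. The strong Markov property at $T_{zK}$ gives $v(x)\le\alpha+\max_{b\in K}v(zb)$. So $(1-\alpha)\PP(C)\le2\delta+o(1)$, and
\[
(1-\alpha)\,\PP(x\prec y\prec z)\le3\delta+o(1).
\]
The same holds with $y$ and $z$ exchanged and with $\alpha'=P_x(T_{zK}<T_{yK})$. Since $\alpha+\alpha'\le1$, the minimum in the statement is at most $6\delta+o(1)$. Finally, $\delta$ is arbitrary.
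\end{proof}

\begin{lemma}\label{L:orient}
Suppose that $\PP(\mathcal B)>0$. There is an event $E\subset\mathcal B$ of positive probability, invariant up to null sets under a subgroup $\Gamma_0$ of index at most $2$, such that
\begin{equation}\label{E:orient}
\min\big\{\PP(\{x\prec e\}\triangle E),\ \PP(\{x\prec e\}\cap E)\big\}\to0\quad\text{as }x\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the set of weak $L^2$ limit points of $\one\{x\prec e\}$ as $x\to\infty$. Its elements take values in $[0,1]$ and vanish outside $\mathcal B$. By \eqref{E:stable}, if $\one\{x_n\prec e\}\to f$ weakly, then $\one\{x_n\prec z\}\to f$ weakly for every fixed $z$. In particular, translations preserve $\mathcal O$.

Apply Lemma \ref{L:three} to $(x_n,e,z)$ and let $n\to\infty$. This gives
\[
\min\{\EE[f;\,e\prec z],\ \EE[f;\,z\prec e]\}\to0\quad\text{as }z\to\infty.
\]
Letting $z\to\infty$ along a sequence that defines $f'\in\mathcal O$, one gets
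\[
\min\{\EE[f(1-f')],\ \EE[ff']\}=0\qquad\text{for all }f,f'\in\mathcal O.
\]
The choice $f'=f$ shows that every $f\in\mathcal O$ is an indicator. Using both orders of $f$ and $f'$, two such events are either equal or disjoint.

Since $\PP(x\prec e)+\PP(x^{-1}\prec e)\to\PP(\mathcal B)$, at least one of these events has probability at least $\PP(\mathcal B)/2$. There are at most two such events, and $\Gamma$ permutes them. Let $E$ be one of them and $\Gamma_0$ its stabilizer. Every weak limit point of $\one\{x\prec e\}$ either equals $\one_E$ or vanishes on $E$. This proves \eqref{E:orient}.
\end{proof}

\subsection{From a Bi-Infinite Path to a Ladder Direction}

\begin{proposition}\label{P:nec}
If $\PP(\mathcal B)>0$, then $\mu$ has a ladder direction.
\end{proposition}

\begin{proof}
Let $\QQ=\PP(\cdot\mid E)$, which is $\Gamma_0$-invariant.

\emph{Step 1: An element of infinite order.} Put $A=\{x\in\Gamma_0:\QQ(e\prec x)\ge0.9\}$. By \eqref{E:stable} and \eqref{E:orient}, there is a finite set $L$ such that every $x\in\Gamma_0\setminus L$ satisfies $\QQ(e\prec x)\ge0.9$ or $\QQ(x\prec e)\ge0.9$. In the second case $x^{-1}\in A$, so $A$ is infinite.

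Choose $m\ge1$ with $\QQ(k(e,x)\ge m)<1/2$ for all $x\in L$. Since $|k(e,x)|\to\infty$, there is $g\in A$ with $\QQ(k(e,g)\ge m)\ge0.8$. If $x\in A$, additivity and invariance give $\QQ(k(e,xg)\ge m)\ge0.7$. So $xg\notin L$, and then $xg\in A$. Thus $g^n\in A$ for all $n\ge1$. As $e\notin A$, the order of $g$ is infinite.

\emph{Step 2: Finite index.} By \eqref{E:stable}, $\QQ(e\prec xg)-\QQ(e\prec x)\to0$ as $x\to\infty$. So the set
\[
Z=\{x\in\Gamma_0\setminus A:\ xg\in A\}
\]
is finite. Fix $x\in\Gamma_0$. As $|n|\to\infty$, invariance and \eqref{E:stable} give
\[
\QQ(e\prec xg^n)=\QQ(x^{-1}\prec g^n)=\QQ(e\prec g^n)+o(1).
\]
The last probability is at least $0.9$ for $n\ge1$ and at most $0.1$ for $n\le-1$. So $xg^n\in A$ for all large $n$, and $xg^n\notin A$ for all very negative $n$. Hence every coset $x\langle g\rangle$ in $\Gamma_0$ meets $Z$, and $\langle g\rangle$ has finite index in $\Gamma$.

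\emph{Step 3: Overshoots.} Let $\ell$ be the height associated with $g$. By Step 1, \eqref{E:stable} and \eqref{E:orient}, as $\ell(x)\to-\infty$ and $\ell(z)\to+\infty$,
\[
\PP(\{x\prec e\}\triangle E)\to0,\qquad\QQ(e\prec z)\to1 .
\]
Thus $\PP(\{x\prec e\prec z\}\triangle E)\to0$. By \eqref{E:C}, for every $\delta$, the event $E$ is within $3\delta$ of an event determined by $R_e$. So $E$ itself is determined by $R_e$, up to a null set.

Now take $\delta=\PP(E)/2$ and the corresponding set $K$. Let $v(w)=\PP(J(w,e)\mid R_e)$. By the previous paragraph, its $\QQ$-mean is $\bar v(w)=\QQ(J(w,e))$. By \eqref{E:JM} and \eqref{E:JM2},
\[
\liminf_{\ell(x)\to-\infty}\bar v(x)\ge\tfrac12,\qquad\lim_{\ell(z)\to+\infty}\bar v(z)=0 .
\]
Let $n_0=\min_K\ell$, and let $\tau$ be the hitting time of $\{\ell\ge n_0\}$. A walk that first hits $R_e$ in $K$ has $\tau\le T_{R_e}$. So $v(x)\le E_x[v(X_\tau);\tau<\infty]$. Averaging under $\QQ$ gives, for every $j\ge0$,
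\[
\bar v(x)\le q_j(g^{-n_0}x)+\sup_{\ell(z)>n_0+j}\bar v(z).
\]
For large $j$ the supremum is less than $1/4$. Then $q_j(x)$ does not tend to $0$ as $\ell(x)\to-\infty$. By Lemma \ref{L:ladder}, $g$ is a ladder direction.
\end{proof}

\subsection{From a Ladder Direction to a Bi-Infinite Path}

On $\mathcal B^c$, a finite set $\Lambda$ has finitely many descendants. Hence
\begin{equation}\label{E:miss}
\PP(\mathcal B^c,\ R_x\cap\Lambda\neq\emptyset)\to0\quad\text{as }x\to\infty .
\end{equation}

\begin{lemma}\label{L:below}
If $g$ is a ladder direction, then $\PP(\mathcal B^c,\ \ell\text{ is bounded below on each ray})=0$.
\end{lemma}

\begin{proof}
Given $\delta>0$, choose $m$ with $q_m(x)\ge1-\delta$ whenever $\ell(x)<0$. Let $U$ be the union of the rays from the finite set $\{0\le\ell\le m\}$, and let $V_n$ be the event that $\ell\ge-n$ on $U$. On $V_n$, the walk from a point $x$ of negative height first hits $U$ in $\Lambda=\{-n\le\ell\le m\}$ with probability at least $1-\delta$. By (W), $\PP(V_n,\ R_x\cap\Lambda=\emptyset)\le\delta$. Letting $\ell(x)\to-\infty$ and using \eqref{E:miss} gives $\PP(\mathcal B^c\cap V_n)\le\delta$. Let $n\to\infty$ and then $\delta\to0$.
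\end{proof}

In the recurrent case, the rays are controlled by reversing the last excursion of the walk.

\begin{lemma}\label{L:last}
Suppose that the walk is recurrent, and let $\Lambda_1,\Lambda_2$ be finite sets not containing $e$. Put $\beta(z)=\hat P_z(T_{\Lambda_1}<T_e,\ T_{\Lambda_2}<T_e)$. Then
\[
\PP(\mathcal B^c,\ R_e\text{ meets both }\Lambda_1\text{ and }\Lambda_2)\le\rho:=\limsup_{z\to\infty}\beta(z).
\]
\end{lemma}

\begin{proof}
Fix $0<\eta<1$. Choose successively finite sets $\Lambda_0\subset\Lambda\subset\Lambda'$, with $\Lambda_0\supset\Lambda_1\cup\Lambda_2\cup\{e\}$, such that
\[
\sup_{z\notin\Lambda_0}\beta(z)\le\rho+\eta,\qquad
\sum_{z\in\Lambda_0}\PP(F(z)\notin\Lambda)\le\eta,\qquad
\min_{z\in\Lambda}\hat P_z(T_e<T_{\Gamma\setminus\Lambda'})\ge1-\eta .
\]
The last choice is possible because the reversed walk is irreducible and recurrent.

Condition on a ray $U=R_y$ that misses $\Lambda'$. Let $G$ be the Green function of the walk killed on $U$. Let $a(z)$ be the $P_z$-probability of reaching $U$ without returning to $\Lambda$, and put $w(z)=G(e,e)a(z)$ for $z\in\Lambda$.

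Generate $R_e$ by (W). Then $R_e\cap\Lambda$ lies on the piece of the walk between its last visit to $e$ and its last visit to $\Lambda$ before $T_U$. Consider a path $\gamma$ from $e$ to $z\in\Lambda$ that avoids $U$ and does not return to $e$. The piece equals $\gamma$ with probability $w(z)p(\gamma)$, where $p(\gamma)$ is the product of the transition probabilities along $\gamma$. This product is also the $\hat P_z$-probability of the reversed path. Hence
\[
\PP(R_e\text{ meets both sets}\mid R_y)\le\sum_{z\in\Lambda}w(z)\beta(z),
\qquad \sum_{z\in\Lambda}w(z)\hat P_z(T_e<T_U)=1 .
\]
In particular $\sum_z w(z)\le1/(1-\eta)$. For a single $z\in\Lambda$,
\[
(1-\eta)w(z)\le w(z)\hat P_z(T_e<T_U)=G(e,z)a(z)\le G(z,z)a(z)\le\PP(F(z)\notin\Lambda\mid R_y).
\]
The last inequality follows from (W): $G(z,z)a(z)$ is the probability that the walk from $z$ makes its last exit from $\Lambda$ at $z$, and then the first step of its loop erasure leaves $\Lambda$.

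Split the sum according to whether $z\in\Lambda_0$, and take expectations. This gives
\[
\PP(R_y\cap\Lambda'=\emptyset,\ R_e\text{ meets both sets})\le\frac{\rho+2\eta}{1-\eta}.
\]
Let $y\to\infty$ using \eqref{E:miss}, and then let $\eta\to0$.
\end{proof}

\begin{proposition}\label{P:suf}
If $\mu$ has a ladder direction $g$, then $\PP(\mathcal B)=1$.
\end{proposition}

\begin{proof}
Suppose first that the walk is transient. By Lemma \ref{L:ladder}, there is a finite set that it hits with probability at least $1/2$ from every point of negative height. It visits that set finitely often, so it a.s.\ visits negative heights finitely often. Each ray has the law of a loop erasure of the walk, so its height is bounded below. Lemma \ref{L:below} gives the result.

Suppose now that the walk is recurrent. By Lemma \ref{L:ladder}, the downward overshoots of the reversed walk are tight. From each point of a finite set, it reaches $e$ before $\{\ell<-m\}$ with probability tending to $1$ as $m\to\infty$. Therefore
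\[
\varepsilon_m:=\sup_{\ell(z)>0}\hat P_z\big(T_{\{\ell<-m\}}<T_e\big)\to0 .
\]
All rays merge with $R_e$, so they are bounded on the same sides as $R_e$. Two cases are distinguished.

\emph{Case 1: $g^{-1}$ is not a ladder direction for $\mu$.} Then $g$ is not one for $\hat\mu$. Take $\Lambda_1=\Lambda_2=\{-n\le\ell<-m\}$. By Lemma \ref{L:ladder}, as $\ell(z)\to-\infty$, the reversed walk from $z$ enters $\{\ell\ge-n\}$ at a positive height with probability tending to $1$. So $\rho\le\varepsilon_m$ in Lemma \ref{L:last}. Let $n\to\infty$ and then $m\to\infty$. It follows that $\ell$ is bounded below on $R_e$ a.s.\ on $\mathcal B^c$. By Lemma \ref{L:below}, $\PP(\mathcal B^c)=0$.

\emph{Case 2: $g^{-1}$ is also a ladder direction for $\mu$.} The quantity $\varepsilon'_m$ defined as $\varepsilon_m$ with $-\ell$ in place of $\ell$ also tends to $0$. Take $\Lambda_1=\{-n\le\ell<-m\}$ and $\Lambda_2=\{m<\ell\le n\}$. Then $\rho\le\max(\varepsilon_m,\varepsilon'_m)$. As before, $\ell$ is bounded on at least one side on $R_e$, a.s.\ on $\mathcal B^c$. Lemma \ref{L:below}, applied to $g$ and to $g^{-1}$, gives $\PP(\mathcal B^c)=0$.
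\end{proof}

\begin{proof}[Proof of Theorem \ref{T:walk}]
Combine Propositions \ref{P:spine}, \ref{P:nec} and \ref{P:suf}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Z}]
By Lemma \ref{L:ladder}, an integer $g\ne0$ is a ladder direction if and only if its sign is. Suppose that $1$ is a ladder direction. The ladder height dominates the positive part of the first step, which is thus integrable. The walk does not drift to $-\infty$, so its mean is finite and nonnegative. Conversely, a finite positive mean gives an integrable ladder height by Wald's identity. The direction $-1$ is symmetric.

For a centered walk, the theorem of \cite{Chow} states that the ascending (respectively descending) ladder height is integrable if and only if \eqref{E:chow} holds with the upper (respectively lower) signs. Finally, both ladder heights are proper and integrable if and only if the walk is centered with finite variance \cite[Chapter XVIII]{Feller}. This gives the symmetric case.
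\end{proof}

\section{Appendix}

\subsection{Proof of Proposition \ref{P:exist}}\label{SS:exist}

Wilson's theorem \cite{Wilson} does not require reversibility. It states that, if the chain a.s.\ leaves a finite set $V$, then the algorithm with walks stopped outside $V$ produces a cycle-free map $F^V$ on $V$ with probability proportional to $\prod_{x\in V}p(x,F^V(x))$. This holds for any order of the starting points.

\emph{Transient case.} The construction is that of \cite[Theorem 5.1]{BLPS}. Fix an order of $\Gamma$ and an independent walk from each point. Let $F$ be the output of the algorithm, in which a walk that never hits the earlier rays runs forever. Build $F^V$ from the same walks. Each walk visits each state finitely often. By induction along the order, as $V\uparrow\Gamma$, each ray of $F^V$ converges to that of $F$, both step by step and through the indicator of its set of points. So the law of $F$ does not depend on the order, which gives stationarity. Ordering $A$ first and $x$ next gives (W). Conversely, (W) determines the law of $F$.

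\emph{Recurrent case.} Send the chain to a cemetery point $\partial$ with probability $\varepsilon$ at each step. The same construction gives a stationary map $F_\varepsilon:\Gamma\to\Gamma\cup\{\partial\}$ that satisfies (W) for the killed chain. Regard $\Gamma\cup\{\partial\}$ as the one-point compactification of $\Gamma$. By weak-$*$ compactness, there are a sequence $\varepsilon\to0$ and a random map $F$ such that
\[
\EE[\phi(c)\psi(F_\varepsilon)]\to\EE[\phi(c)\psi(F)]
\]
for all bounded measurable $\phi$ and continuous $\psi$. The limit is stationary and has no cycle in $\Gamma$. For the moment, its rays are allowed to stop at a point mapped to $\partial$.

To pass (W) to the limit, fix $A\neq\emptyset$ and a finite path $\gamma$ from $x$. Consider the probability that the loop erasure of the chain stopped on $U$ equals $\gamma$. Since $U\supset A$ and the chain is recurrent, this probability is approximated, uniformly in $U$, by a function of $U\cap\Lambda$ for a large finite $\Lambda$. The effect of killing also tends to $0$ uniformly in $U$.

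It remains to approximate the events $\{v\in R_a\}$ by local events, uniformly in $\varepsilon$. By (W) with the set $\{v\}$, for finite $\Lambda'$ the forest $F_\varepsilon$ satisfies
\[
\PP(v\in R_a\text{ and the path from $a$ to $v$ leaves }\Lambda'\mid c)\le P_a(T_{\Gamma\setminus\Lambda'}<T_v).
\]
This tends to $0$ as $\Lambda'\uparrow\Gamma$. The indicator that $v$ is reached from $a$ within $\Lambda'$ is continuous. So (W) holds for $F$.

If $F(v)=\partial$, then (W) with $A=\{v\}$ and recurrence show that every ray contains $v$. So there is at most one such $v$. By mass transport on an infinite group, there is none.

\emph{Symmetric case.} Without their orientation, the finite forests are the weighted uniform spanning trees with a wired boundary vertex. In the transient case, their limit is by definition the wired forest. In the recurrent case, reversibility allows one to root the algorithm at $e$. The walks from any finite set then reach $e$ before the boundary vertex with probability tending to $1$, with or without the vanishing killing. So the two limits agree. \qed

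\subsection{Proof of Lemma \ref{L:ladder}}

Let $\zeta$ be the first nonnegative height of $X$ at a visit to $H$, with $\zeta=\infty$ if there is none. Under $P_x$, the height at the first visit to $H$, minus $\ell(x)$, has one of finitely many laws. Apply the renewal theorem to the ladder heights of the induced walk. If $g$ is a ladder direction, the laws of $\zeta$ under $P_x$, $\ell(x)<0$, are tight. Otherwise the ladder height is defective or has infinite mean, and $P_x(\zeta\le m)\to0$ for each $m$ as $\ell(x)\to-\infty$.

The coset chain is finite and irreducible. So there are $\kappa>0$ and $m_0$ such that, from every point, the walk reaches $H$ with probability at least $\kappa$ while its height stays within $m_0$ of its initial value. Use the strong Markov property at the entrance into $\{\ell\ge0\}$, and at the entrance into $\{\ell\ge m_0\}$. For $m\ge m_0$, this gives
\begin{align*}
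\kappa\,P_x(X\text{ first enters }\{\ell\ge0\}\text{ above height }m)&\le P_x(\zeta>m-m_0),\\
\kappa\,q_m(g^{-m_0}x)&\le P_x(\zeta\le m+2m_0).
\end{align*}
If $g$ is a ladder direction, the entrance occurs a.s., and the first inequality gives the first claim. The second inequality gives the second claim, since $q_m$ increases with $m$.

Finally, reverse a path from $e$ to $g^n$ that avoids $H$ in between, and translate it by $g^{-n}$. The result is a $\hat\mu$-path from $e$ to $g^{-n}$ with the same probability. So the induced walk of $\hat\mu$ is the negative of that of $\mu$, which is the last claim. \qed

\end{document}
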